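# Positivity and Monomiality of Canonical Bases for Hecke Algebra Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all Coxeter graphs for which the IC basis of the generalized Temperley–Lieb algebra is the monomial basis. We disprove the positivity conjecture of Green and Losonczy, and decide when positivity holds for all affine Weyl groups and for all connected simply laced graphs containing $D_4$. We also show that the Kazhdan–Lusztig basis need not project to the IC basis.

## Introduction

The generalized Temperley–Lieb algebra $TL(X)$ of a Coxeter graph $X$ is a quotient of the Hecke algebra, with a basis indexed by the fully commutative elements [4, 16]. Green and Losonczy [9] proved that it always has an IC basis, and that in types $A$, $D$ and $E_n$ this is the monomial basis. They conjectured that the structure constants of the IC basis are always positive [10, Conjecture 1.2.4]. They also asked when this basis is the image of part of the Kazhdan–Lusztig basis. This is the *projection property*, proved for types $A$ and $B$ in [10] and for type $D$ in [13].

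The strongest results known to us are due to Green [5, 6, 7]. He classified the star reducible graphs, proved both properties for them, and showed that their IC basis is monomial in the simply laced case. Both properties also hold if the defining ideal of $TL(X)$ is spanned by Kazhdan–Lusztig basis elements [11], as in types $\widetilde A_n$ and $\widetilde C_n$ [15]. In [8], Green introduced two related conditions, Properties B and W, and conjectured that the first always holds. We know of no earlier counterexample to any of these four properties.

In this paper we show that all four can fail. Positivity fails almost as soon as the graph branches: a connected simply laced graph containing $D_4$ has positive structure constants only in types $D_n$, $E_n$ and $\widetilde E_6$ (Theorem 3.6). Among the affine Weyl groups, positivity fails exactly in types $\widetilde B_n$, $\widetilde D_n$ and $\widetilde E_7$ (Corollary 3.7). From this we obtain the complete list of Coxeter graphs whose IC basis is monomial (Theorem 4.1), which is the sharp form of [9, Theorem 3.6]. In §5 we show that the projection property fails in type $\widetilde D_4$, and that Properties B and W fail for a star with six leaves.

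Our examples come from elements that are not star reducible; in types $\widetilde B$ and $\widetilde D$ the star irreducible elements are classified in [1]. We do not classify all positive graphs, or all graphs with the projection property. The remaining problems are stated at the end.

## 1. Generalized Temperley–Lieb algebras

Let $X$ be a finite Coxeter graph with Coxeter system $(W,S)$. We write $s\sim t$ if $s$ and $t$ are adjacent. Subgraphs are always full subgraphs. Put $u=v^{-1}$ and $\delta=v+u$. Degrees are degrees in $v$.

The Hecke algebra $\mathcal H$ over $\mathbb Z[v,u]$ has standard basis $\widetilde T_w=u^{\ell(w)}T_w$ and Kazhdan–Lusztig basis $C'_w$ [12]. The algebra $TL=TL(X)$ is the quotient of $\mathcal H$ by the ideal generated by the $C'_{w_{st}}$, where $w_{st}$ is the longest element of a finite subgroup $\langle s,t\rangle$ with $s\sim t$. Let $\theta$ be the quotient map, $\tilde t_w=\theta(\widetilde T_w)$ and $b_s=\tilde t_s+u$.

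The $\tilde t_w$, for $w$ in the set $W_c$ of fully commutative elements, form a basis of $TL$ [4]. Let $\mathcal L$ be their $\mathbb Z[u]$-span. The IC basis element $c_w$ is the unique bar-invariant element of $\tilde t_w+u\mathcal L$, and it involves only $\tilde t_y$ with $y\le w$ [9]. We write $\psi_y(a)$ for the coefficient of $c_y$ in $a$. We call $X$ *positive* if every $\psi_z(c_xc_y)$ lies in $\mathbb N[v,u]$. The IC basis of a subgraph is part of that of $X$, so subgraphs of positive graphs are positive.

For a word $E$, let $b_E$ and $\tilde t_E$ be the corresponding products of the $b_s$ and of the $\tilde t_s$. We write $*$ both for reversal of words and for the anti-automorphism of $TL$ fixing each $b_s$; it sends $c_w$ to $c_{w^{-1}}$. An *FC word* is a reduced word for an element of $W_c$, and the $b_w$ with $w\in W_c$ form the *monomial basis*. A set of commuting generators is identified with its product.

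If $w$ has no repeated letter, then $b_w=c_w$. In general, summing over sets $D$ of positions,
$$\tilde t_E=\sum_D(-u)^{|D|}b_{E\setminus D}.\tag{1.1}$$
If $I$ and $I'$ are commuting sets and $I'EI$ is an FC word, then
$$b_{I'}\tilde t_Eb_I\in\tilde t_{I'EI}+u\mathcal L.\tag{1.2}$$
Each $\psi_y(b_E)$ is bar-invariant, and so is determined by its class modulo $u\mathbb Z[u]$.

The $b_s$ satisfy $b_s^2=\delta b_s$, and they commute for nonadjacent nodes. For a bond of finite strength $m\ge3$, an alternating product of $m$ factors is a combination of shorter ones with the same first factor [7, Proposition 2.6]. This reads $b_sb_tb_s=b_s$ for $m=3$, and $b_sb_tb_sb_t=2b_sb_t$ for $m=4$.

**Lemma 1.1.** *If $sy>y$, then $\psi_y$ vanishes on $b_sTL$. If $ys>y$, it vanishes on $TL\,b_s$.*

*Proof.* The relations preserve the property of beginning with $s$ up to commutation. So $b_sTL$ is spanned by the $b_y$ with $sy<y$, and hence has the basis $b_s\tilde t_{sy}=\tilde t_y+u\tilde t_{sy}$, indexed by the same $y$. The bar involution is unitriangular on this basis. By [9, Theorem 2.2], $b_sTL$ has a bar-invariant basis congruent to it modulo $u\mathcal L$. By uniqueness, this consists of the $c_y$ with $sy<y$. Now apply $*$. ∎

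We use three facts about $\mathcal H$. Here $\mu$ is the symmetrized leading coefficient function.

- If $sw>w$, then $C'_sC'_w=\sum_{sy<y}\mu(y,w)C'_y$ [12].
- The Kazhdan–Lusztig polynomials and the structure constants $h_{x,y,z}$ of the $C'$-basis have nonnegative coefficients [3].
- For a bond $\{s,t\}$ of strength 3, applying the left star operation to both arguments preserves $\mu$ [12, Theorem 4.2]. This operation interchanges $ty$ and $sty$ whenever $sty$ is an FC word.

We write $y\le_Lw$ if $C'_y$ occurs in some product $C'_{s_1}\cdots C'_{s_k}C'_w$, and define $\le_{LR}$ similarly.

**Lemma 1.2.** *Let $I$ be a commuting pair. Then $\psi_I(\theta(a))$ is the coefficient of $C'_I$ in $a$, for all $a\in\mathcal H$. Also, $\psi_I(c_{x_1}\cdots c_{x_k})$ is the coefficient of $C'_I$ in $C'_{x_1}\cdots C'_{x_k}$. For $k=2$ it has degree at most $2$.*

*Proof.* Let $\mathcal N$ be the span of the $C'_y$ with $y\le_{LR}w_{st}$ for some finite bond $\{s,t\}$. This ideal contains $\ker\theta$. The image of $c_w$ in $\mathcal H/\mathcal N$ is bar-invariant, and is congruent to that of $C'_w$ modulo the $u\mathbb Z[u]$-span of the $C'_y$. Hence the two images are equal. The first two assertions follow once we know that $C'_I\notin\mathcal N$.

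For this we use Lusztig's function $\mathbf a(z)=\sup_{x,y}\deg h_{x,y,z}$, arguing as in [14]. The coefficient of the identity $\widetilde T_e$ in $C'_xC'_y$ lies in $\mathbb Z[u]$, and its coefficient in $C'_I$ is $u^2$. By positivity $\mathbf a(I)\le2$, which also gives the last assertion. Squaring $C'_{w_{st}}$ gives $\mathbf a(w_{st})\ge3$.

Suppose that $sz>z$ and that $C'_{z'}$ occurs in $C'_sC'_z$. If $h_{x,y,z}\neq0$, then $sx>x$, so $C'_sC'_x$ is an integer combination of basis elements. Expanding $C'_sC'_xC'_y$ in two ways and using positivity gives $\mathbf a(z')\ge\mathbf a(z)$. The same holds on the right, so $\mathbf a(y)\ge3$ whenever $C'_y\in\mathcal N$. ∎

**Example 1.3.** Let $X=\widetilde D_4$, with centre $0$ and leaves $1,2,3,4$. Let $w=12\cdot0\cdot34\cdot0\cdot12$. By (1.1),
$$b_{12}\,\tilde t_{0340}\,b_{12}=b_w+(u^4-1)(b_{12}+b_{12}\tilde t_{34}).$$
So (1.2) gives $c_w=b_w-b_{12}-b_{1234}$. Since $b_wb_3=\delta b_{1234}$, we find
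$$c_w\,c_3=-c_{123}.$$
This already disproves [10, Conjecture 1.2.4].

## 2. The simply laced case

In §2, $X$ is simply laced. A word is then FC if and only if any two consecutive occurrences of a letter $s$ are separated by at least two occurrences of neighbours of $s$ [16]. For $s\sim t$ we have
$$b_s\tilde t_tb_s=-u^2b_s,\qquad b_s\tilde t_t\tilde t_s=-u\,b_sb_t,\tag{2.1}$$
$$\tilde t_{sts}=-u(\tilde t_{st}+\tilde t_{ts})-u^2(\tilde t_s+\tilde t_t)-u^3.\tag{2.2}$$

The next definition restates Green's invariant $\dim\ker\partial$ of a heap. Lemmas 2.2–2.4 are essentially his [5, 7], and we include short proofs.

**Definition 2.1.** For $E=s_1\cdots s_r$, let $h(E)$ be the dimension of the space of $(j_1,\dots,j_r)\in\mathbb Q^r$ satisfying
$$\sum_{p:\ s_p=s}j_p=0\quad(s\in S),\qquad\sum_{q<p,\ s_q\sim s_p}j_q=0\quad(1\le p\le r).$$

This number is unchanged by commutations and by reversal, and it is zero for a commuting set.

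**Lemma 2.2.** *Let $s\sim t$.*

(i) *$h(EssF)=h(EsF)+1$ and $h(EstsF)=h(EsF)$.*

(ii) *$h(stF)=h(tF)$.*

(iii) *Deleting a letter changes $h$ by at most $1$. It does not decrease $h$ if that letter occurs only once.*

*Proof.* For $ss$, the two equations coincide and only the sum of the two unknowns matters. For $sts$, the equations at the two letters $s$ force the unknown at $t$ to vanish, and the equation at $t$ determines the unknown at the first $s$. This proves (i). In (ii), the equation at $t$ kills the first unknown.

For (iii), drop the equation at the deleted position. Both solution spaces have codimension at most $1$ in the resulting space. The unknown at a letter occurring only once is zero. ∎

**Lemma 2.3.** *Any product along $E$, in which each letter $s$ contributes $b_s$ or $\tilde t_s$, lies in $v^{h(E)}\mathcal L$. If $E$ is FC and $h(E\setminus p)=0$ for every position $p$, then $b_E=c_E$.*

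*Proof.* We have $h(E\setminus D)\le h(E)+|D|$, so by (1.1) it suffices to treat $b_E$. Induct on length. If $E$ is not FC, shorten it using Lemma 2.2 (i). If it is FC, solve (1.1) for $b_E$. Under the last hypothesis, $h(E\setminus D)\le|D|-1$ for $D\ne\emptyset$, and so $b_E\in\tilde t_E+u\mathcal L$. ∎

A simply laced graph is *star reducible* if every FC word can be reduced to a commuting set by commutations and the moves $stF\mapsto tF$ and $Fts\mapsto Ft$, where $s\sim t$. The following graphs are star reducible [6; 7, Theorem 6.3]:
$$A_n,\quad D_n,\quad E_n\ (n\ge6),\quad\widetilde E_6,\quad\text{odd cycles},\quad\text{complete graphs}.\tag{2.3}$$
They have *Property W*: if $w\in W_c$ and $sw\notin W_c$, then $\tilde t_{sw}\in u\mathcal L$ [7, Theorem 4.6].

**Lemma 2.4.** *If $X$ is star reducible and $x$ is an FC word, then $h(x)=0$, $h(x\setminus p)=0$ for every $p$, and $b_x=c_x$.*

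*Proof.* Lemma 2.2 (ii) gives $h(x)=0$. For the second claim we induct on length, and may take $x=sty$ with $s\sim t$. The only deletion not covered by Lemma 2.2 (ii) and induction leaves $sy$. If $sy$ is FC, we are done. Otherwise $y=y_1t'sy_2$ up to commutation, where $t'\sim s$ and the letters of $y_1$ commute with $s$. Then $h(sy)=h(y_1sy_2)=0$ by induction. Now apply Lemma 2.3. ∎

**Lemma 2.5.** *Let $d$ be a leaf attached to $t$, and suppose that $X\setminus d$ is star reducible. Let $x\in W_c(X\setminus d)$ contain $t$ at least twice. Write $b_x=\sum P_y\tilde t_y$, and let $\nu(y,x)$ be the coefficient of $u$ in $P_y$. Then*
$$b_{dxd}=c_{dxd}+\sum_{y\text{ not containing }t}\nu(y,x)\,c_{dy}.$$

*Proof.* By Lemma 2.4, $P_y\in u\mathbb Z[u]$ for $y\ne x$. Consider $b_d\tilde t_yb_d$.

- If $y$ contains $t$ at least twice, it lies in $\tilde t_{dyd}+u\mathcal L$.
- If $y=y_1ty_2$ contains $t$ once, it equals $-u^2\tilde t_{y_1y_2}b_d$ by (2.1). This lies in $u^2\mathcal L$ by Lemmas 2.3 and 2.4.
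- If $y$ does not contain $t$, it equals $\delta(\tilde t_{dy}+u\tilde t_y)$.

So the two sides of the formula agree modulo $u\mathcal L$, and both are bar-invariant. ∎

**Lemma 2.6.** *Let $I=\{i,j\}$ be a commuting pair. Let $p_1\sim p_2\sim\dots\sim p_r$ be a walk, with $r\ge1$ and $p_1$ adjacent to $i$ and $j$. Let $x\ne y$ be adjacent to $p_r$, and put $P=p_r\cdots p_1$. Suppose that $g=xyPI$ and $xPI$ are FC words. Then $w=IP^*g$ is FC, $\psi_I(b_w)\neq0$, $I\le_Lg$ and $I\le_Lw$.*

*Proof.* More generally, let $z$ be an FC word beginning with $I$, such that $xyPz$ and $xPz$ are FC. We claim that $IP^*xyPz$ is FC, and that $C'_z$ occurs in $C'_iC'_f$, where $f=jP^*xyPz$. In particular, $z\le_LxyPz$.

Take two consecutive occurrences of a letter. The criterion for FC words holds if both lie in $xyPz$ or both lie in $IP^*x$. If the letter is $y$, the remaining case is covered by the neighbours $p_r,x$ when $x\sim y$, and by the FC word $IP^*y$ otherwise. For any other letter, the two occurrences are mirror images. They are separated by $x$ and $y$, or by two copies of the next letter of the walk. So the word is FC.

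Next, $\mu(xPz,xyPz)=1$, since this pair is a Bruhat covering. Apply the star operations for
$$\{x,p_r\},\ \{p_r,p_{r-1}\},\ \dots,\ \{p_2,p_1\},\ \{p_1,j\}.$$
Each shortens the first entry and lengthens the second, and we obtain $\mu(z,f)=1$. Since $iz<z$ and $if>f$, the claim follows.

Taking $z=I$ gives $I\le_Lg$. It also gives $\psi_I(b_w)\ne0$, by positivity in $\mathcal H$ and Lemma 1.2.

If $x\sim y$, apply the claim to the walk $p_1,\dots,p_r,y,x,p_r,\dots,p_1$, with $z=I$ and with $i,j$ in place of $x,y$. This gives $I\le_Lw$. If $x$ and $y$ commute, apply it to the reversed walk, with $z=g$ and the two pairs interchanged. This gives $g\le_Lw$, and hence $I\le_Lw$. ∎

## 3. Positivity

Our obstructions to positivity all come from the following observation.

**Lemma 3.1.** *Suppose that $X$ is positive. Let $K=I\cup\{s\}$ be a commuting set with $s\notin I$, and let $w\in W_c\setminus\{I,K\}$.*

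(i) *If $\psi_I(b_w)\ne0$, then $\psi_K(b_wb_s)\neq0$.*

(ii) *If $b_wb_s=fc_K$, and $f\le\psi_I(b_w)+2\psi_K(b_w)$ at $v=1$, then $c_wb_s=0$.*

(iii) *If $c_wb_s=0$, then $\psi_I(ac_w)=0$ for all $a\in TL$. If also $|I|=2$, then $I\not\le_Lw$.*

*Proof.* We have $c_Ib_s=c_K$ and $c_Kb_s=\delta c_K$. No cancellation occurs in products of IC basis elements, and this gives (i) and (ii). If $c_I$ occurred in $c_yc_w$, then $c_K$ would occur in $c_yc_wb_s$. With Lemma 1.2, this gives (iii). ∎

**Lemma 3.2.** *None of the following simply laced graphs is positive.*

(a) *A path $p_1,\dots,p_r$ $(r\ge1)$, with nodes $1,2$ attached to $p_1$ and nodes $x,y$ attached to $p_r$. The nodes $x,y$ may be adjacent; if they are not, this is type $\widetilde D$.*

(b) *A path $1,4,5,2$, with a node $3$ adjacent to $4$ and $5$.*

(c) *A node $0$ adjacent to $1,2,3,4$, with $4$ also adjacent to $1$ and $2$.*

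(d) *Nodes $0$ and $4$ adjacent to each of $1,2,3$, and possibly to each other.*

(e) *A cycle $q_0,\dots,q_{n-1}$ with $n\ge4$, and a leaf $d$ attached to $q_0$.*

*Proof.* In each case we assume positivity, and use Lemma 2.6 to contradict Lemma 3.1.

(a) Take $I=12$, $s=y$ and $w=IP^*xyPI$. Then $\psi_I(b_w)\ne0$ and $b_wb_y=\delta b_Ib_xb_y$. By Lemma 1.1, $\psi_K$ vanishes on this product, contrary to (i).

(b), (c) Take $I=13$ and $s=2$. Let $w=13\cdot4\cdot5\cdot23\cdot5\cdot4\cdot13$ in case (b), and $w=13\cdot0\cdot4\cdot2\cdot0\cdot13$ in case (c). In both cases $b_wb_2=c_{123}$, $\psi_I(b_w)\ne0$ and $I\le_Lw$. This contradicts (ii) and (iii).

(d) Take $I=12$, $s=3$ and $g=12\cdot0\cdot3\cdot4\cdot12$. Then $I\le_Lg$ and $b_gb_3=\delta c_K$. In the expansion of $b_I\tilde t_{034}b_I$, the terms containing the letter $3$ add up to $b_g+(u^2\delta^2-2u\delta)c_K$. So $\psi_K(b_g)=1$ by (1.2), and again (ii) and (iii) are contradicted.

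(e) Take $I=dq_{n-1}$, $s=q_1$ and
$$g=dq_1\cdot q_0\,q_{n-1}\cdots q_1\,q_0\cdot dq_{n-1}.$$
Let $w$ be as in Lemma 2.6, so that $b_w=\delta^{-2}b_g^*b_g$.

Suppose that $n\ge5$. Then $b_gb_s=b_Kb_Q$, where $Q=q_{n-3}\cdots q_3$ (empty if $n=5$). Reflecting the cycle gives $b_g^*b_K=\delta^2b_Kb_Q^*$, and so $b_wb_s=b_Kb_Q^*b_Q$. For $n=5$ this is $c_K$, and we conclude as in (b). For $n\ge6$ it is $\delta b_Kb_{q_3}$, and we conclude as in (a).

Suppose that $n=4$, so that $b_gb_s=\delta c_K$. Delete a nonempty set $D$ of the five middle letters $q_0q_3q_2q_1q_0$ of $g$. If $D$ contains neither $q_1$ nor $q_3$, the monomial reduces to $\delta^{|D|}c_K$. Otherwise it reduces to $\delta^mc_K$ or $\delta^mc_{dq_1q_2q_3}$, with $m<|D|$. The seven sets of the first kind contribute $(1-u\delta)^3-1$ to the coefficient of $c_K$ in (1.1). So $\psi_K(b_g)=1$ by (1.2), and we conclude as in (d). ∎

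**Lemma 3.3.** *The graph $\widetilde E_7$ is not positive.*

*Proof.* Take a path $1,\dots,7$, with a node $0$ attached to $4$. Put
$$z=24\cdot35\cdot46\cdot05,\qquad x=z^*\cdot013\cdot z,\qquad w=7x7.$$
These are FC words. Removing the node $7$ leaves $E_7$, so Lemma 2.5 gives $\psi_{057}(b_w)=\nu(05,x)$.

The coefficient of $u$ in $\psi_{05}(\tilde t_x)$ is $-\nu(05,x)$. By Lemma 1.2 it is also $-\mu(05,x)$. To compute $\mu(05,x)$, start from $\mu(01z,013z)=1$ and apply the star operations for
$$\{0,4\},\ \{1,2\},\ \{4,5\},\ \{2,3\},\ \{5,6\},\ \{3,4\},\ \{0,4\},\ \{5,6\}.$$
Each shortens the first entry and lengthens the second, and we reach $\mu(05,x)=1$.

Thus $\psi_{057}(b_w)=1$. But $b_wb_1=\delta c_{01357}$, so positivity would contradict Lemma 3.1 (i). ∎

**Lemma 3.4.** *The tree with centre $0$ and arms $(1,2,7)$, $(3,4)$, $(5,6)$, listed outwards, is not positive.*

*Proof.* Suppose that it is positive. Put $I=137$, $M=157$, $K=1357$ and
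$$z=02\cdot13\cdot04\cdot35\cdot06\cdot15\cdot02,\qquad g=MzI.$$
The words $g$ and $Iz^*MzI$ are FC. Removing the node $7$ leaves $\widetilde E_6$.

*Step 1: $c_gb_5=0$.* Let $x=15\cdot z\cdot13$, so that $g=7x7$. The relations give $b_xb_5=b_{135}$, and hence $b_gb_5=\delta c_K$.

Write $b_x=\sum P_y\tilde t_y$ in $TL(\widetilde E_6)$. If $y5<y$, then $\tilde t_yb_5=v\tilde t_y+\tilde t_{y5}$. Otherwise Property W shows that $\tilde t_yb_5\in\mathcal L$, and that $\tilde t_xb_5\in u\mathcal L$. Comparing coefficients of $\tilde t_{135}$ in $b_xb_5=b_{135}$ modulo $u$ gives $\nu(135,x)=1$. So $\psi_K(b_g)=1$ by Lemma 2.5, and Lemma 3.1 (ii) applies.

Now put $\langle a,a'\rangle=\psi_I(a^*a')$ and $\xi=\tilde t_zb_I$. This form is symmetric, and $c_g$ lies in its radical by Lemma 3.1 (iii). We obtain a contradiction by evaluating $\langle\xi,b_M\xi\rangle$ in two ways.

*Step 2: $\langle\xi,b_M\xi\rangle$ has degree at most $-2$.* By (1.2) and Lemma 1.1, $b_M\xi=c_g+\sum f_yc_y$, with $f_y\in u\mathbb Z[u]$. Here $y<g$ has every element of $M$ as a left descent and every element of $I$ as a right descent.

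Regard $y$ as an FC subword of $g$, and suppose that it contains both letters $7$. The FC criterion forces both letters $2$, then the two inner letters $1$, then the two inner letters $0$, and then the block $35$. The right descent $1$ forces the last $1$, and hence the last $0$, the last $5$ and the $6$. The right descent $3$ forces the last $3$. On the left, the descents $1$ and $5$ force the remaining letters in the same way. So $y=g$, which is excluded.

Thus $y$ contains one $7$, and therefore no $2$. So $c_y=b_7c_{y'}$, where $y'$ contains neither $2$ nor $7$. For two such elements,
$$\langle c_{y_1},c_{y_2}\rangle=\delta\,\psi_{13}(c_{y_1'}^*c_{y_2'}),$$
which has degree at most $3$ by Lemma 1.2. Hence $\delta^3\langle\xi,b_M\xi\rangle=\langle b_M\xi,b_M\xi\rangle$ has degree at most $1$.

*Step 3: $\langle\xi,b_M\xi\rangle\in1+u\mathbb Z[u]$.* We have
$$\langle\xi,b_M\xi\rangle=\sum_{N\subseteq M}u^{3-|N|}\langle\xi,\tilde t_N\xi\rangle.$$
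The term $N=M$ lies in $u\mathbb Z[u]$ by (1.2).

For $N\ne M$ and any word $F$, we claim that
$$h(Iz^*NF)\le3-|N|+h(NF).\tag{3.1}$$
Delete the first $7$, at a cost of at most $1$. By Lemma 2.2 (ii), letters can then be removed from the left without changing $h$, until $02\,NF$ remains. Of the two letters $0$ and $2$, $|N|$ can be removed in the same way, and the others cost at most $1$ each. This proves (3.1).

Let $N=\emptyset$. We have $b_{Iz^*zI}=\delta^3b_I$. If $z'$ is $z$ with one letter deleted, then $h(z'I)\le h(z'\,13)=0$ by Lemmas 2.2 (iii) and 2.4. By (3.1) and symmetry, deleting $k\ge1$ letters from the middle part $z^*z$ leaves a word with $h\le k+2$. By (1.1) and Lemma 2.3, $\langle\xi,\xi\rangle-\delta^3$ has degree at most $2$. So this term lies in $1+u\mathbb Z[u]$.

Finally, let $\emptyset\ne N\ne M$. Put $t=0$ if $N$ is $1$, $5$ or $17$, and $t=2$ if $N$ is $7$, $15$ or $57$. Then $t$ has exactly one neighbour $p$ in $N$. So the middle of $Iz^*NzI$ contains the factor $tpt$, up to commutation.

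Let $z'$ be $z$ with its first $t$ deleted. We check that $h(Nz'I)=0$. If $7\notin N$, this follows from Lemmas 2.2 (iii) and 2.4 as before. If $7\in N$, write $z=02\,z''$. Then $b_7b_{z''}b_I=b_K$, so $Nz'I$ reduces to $0K$ or $K$ with no factor $\delta$. Lemma 2.2 then gives $h(Nz'I)=0$.

By (3.1) and symmetry, deleting either $t$ of the factor $tpt$ leaves a word with $h\le3-|N|$. Now apply (2.2) to this factor. Each resulting term is $-u^k$ times a product along a word from which $k$ letters have been deleted, one of them being such a $t$. By Lemma 2.3, $\langle\xi,\tilde t_N\xi\rangle$ has degree at most $2-|N|$. So these terms lie in $u\mathbb Z[u]$.

Steps 2 and 3 contradict each other. ∎

**Lemma 3.5.** *The graph $\widetilde B_n$ $(n\ge3)$ is not positive.*

*Proof.* Let the nodes $1,2$ be attached to the end $p_1$ of a path $p_1,\dots,p_r$, and let $x$ be joined to $p_r$ by a bond of strength $4$. Put $I=12$, $K=12x$, $P=p_r\cdots p_1$ and $g=IP^*xPI$. The relations give $b_gb_x=2\delta c_K$.

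By Lemma 1.1, $\psi_I$ and $\psi_K$ vanish on monomials that begin or end with some $p_j$. We discard such monomials. Put $e_k=b_{p_k}\cdots b_{p_1}b_I$ for $0\le k\le r$. In the expansion of $\tilde t_Pb_I$, a letter $p_j$ whose predecessor $p_{j-1}$ has been deleted commutes to the right-hand end. So we may replace $\tilde t_Pb_I$ by $\sum_k(-u)^{r-k}e_k$.

The product $e_k^*e_l$ is $\delta^2b_I$ if $l=k$, is $\delta b_I$ if $l=k+1$, and is $\delta b_Ib_{p_l}\cdots b_{p_{k+2}}$ if $l\ge k+2$. Also, $b_x$ commutes with $e_k$ for $k<r$. Hence $b_I\tilde t_{P^*xP}b_I$ becomes
$$b_g+\beta b_K-u(\delta^2+\beta)b_I,\qquad\beta=\sum_{k=1}^r(u^{2k}\delta^2-2u^{2k-1}\delta)\in-1+u\mathbb Z[u].$$
By (1.2), $\psi_K(b_g)=1$ and $\psi_I(b_g)=\delta$. If $X$ is positive, Lemma 3.1 (ii) now gives $c_gb_x=0$.

It remains to show that $I\le_Lg$, which contradicts Lemma 3.1 (iii). Start from $\mu(2P^*xPI,g)=1$. The star operations for $\{2,p_1\},\{p_1,p_2\},\dots,\{p_{r-1},p_r\}$ give $\mu(p_rxPI,Pg)=1$.

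For two strings $y_1,y_2,y_3$ and $z_1,z_2,z_3$ of a bond of strength $4$, we have $\mu(y_3,z_1)=\mu(y_1,z_3)$ [14, §10.4]. So $\mu(PI,p_rxPg)=1$. The same star operations in reverse order give $\mu(I,f)=1$, where $f=2P^*xPg$. The generator $1$ is a left descent of $I$ but not of $f$, and so $I\le_Lf\le_Lg$. ∎

We can now give the main result of §3.

**Theorem 3.6.** *Let $X$ be a connected simply laced Coxeter graph containing $D_4$. Then $X$ is positive if and only if it is of type $D_n$, $E_n$ $(n\ge6)$ or $\widetilde E_6$.*

*Proof.* The listed graphs are positive by Lemma 2.4. Any other tree with a branch node contains some $\widetilde D_n$, or $\widetilde E_7$, or the tree of Lemma 3.4, and so is not positive.

Suppose that $X$ contains a cycle. Choose a minimal connected subgraph $Y$ containing both a cycle and a copy $Y_0$ of $D_4$. We show that $Y$ contains a graph from Lemma 3.2.

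Order the nodes of $Y$, starting with $Y_0$, so that every initial segment spans a connected graph. Let $x$ be the last node. By minimality, $Y'=Y\setminus x$ is a tree, and $x$ has at least two neighbours in it.

Suppose that $Y'=Y_0$. If $x$ is adjacent to all three leaves, we have (d). If it is adjacent to exactly two, we have (c) or (e). If it is adjacent to exactly one, we have (a).

Otherwise $Y'$ has a leaf outside $Y_0$. By minimality, removing it from $Y$ destroys all cycles. So $x$ has exactly two neighbours, and $Y$ has a unique cycle. If this cycle has length at least $4$, then $Y$ contains (e). If it is a triangle and two of its nodes have further neighbours, then $Y$ contains (b). In the remaining case, the path from the triangle to the nearest centre of a $D_4$ yields (a). ∎

**Corollary 3.7.**

(i) *A connected simply laced graph without triangles is positive if and only if it is of type $A_n$, $\widetilde A_n$, $D_n$, $E_n$ or $\widetilde E_6$.*

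(ii) *An irreducible affine Coxeter graph is positive if and only if it is not of type $\widetilde B_n$ $(n\ge3)$, $\widetilde D_n$ or $\widetilde E_7$.*

*Proof.* A connected graph containing neither a triangle nor $D_4$ is a path or a cycle. So the negative assertions follow from Theorem 3.6 and Lemma 3.5.

The positive assertions are known. Types $A_n$, $D_n$, $E_n$, $\widetilde E_6$, $\widetilde E_8=E_9$ and $\widetilde F_4$ are star reducible, and so are positive by [7, Theorem 4.6]. In types $\widetilde A_n$, $\widetilde C_n$ and $\widetilde G_2$, we have $\theta(C'_w)=0$ for $w\notin W_c$ (see [15] and [8, §§3, 6]). Then $\theta(C'_w)=c_w$ for $w\in W_c$ [11, Theorem 2.2.3], and positivity is inherited from $\mathcal H$. ∎

## 4. The monomial basis

The monomial and IC bases of a disconnected graph are products of those of its components, so it is enough to treat connected graphs. The "if" part of the next theorem is due to Green [5, 6].

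**Theorem 4.1.** *Let $X$ be any connected Coxeter graph. The IC basis of $TL(X)$ is the monomial basis if and only if $X$ is simply laced and is one of the following: type $A_n$, $D_n$, $E_n$ $(n\ge6)$ or $\widetilde E_6$, a cycle of odd length, or a complete graph.*

*Proof.* Sufficiency follows from (2.3) and Lemma 2.4.

Conversely, suppose that the two bases agree. A bond $\{s,t\}$ of strength at least $4$ would give $b_{sts}=c_{sts}+c_s$. So $X$ is simply laced, and is therefore positive. If it contains $D_4$, Theorem 3.6 applies.

Suppose that it does not. If $X$ has no triangle, it is a path or a cycle. If it has a triangle and is not complete, take a maximal clique containing the triangle and a node outside adjacent to it. These yield a triangle with a leaf attached, or a square with one diagonal. It remains to exclude these two graphs and the even cycles; the even cycles were noted in [9, Remark 3.7].

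For a triangle with a leaf, the word $g$ from the proof of Lemma 3.2 (e) is still FC when $n=3$. Lemma 2.6 gives an element $w\neq I$ of $W_c$ with $\psi_I(b_w)\ne0$, so $b_w\ne c_w$.

For a cycle of length $2k$, let $I$ and $I'$ be the two sets of alternate nodes. For a square with a diagonal, let $k=2$, let $I$ be the nonadjacent pair, and let $I'$ be a word formed from the other two nodes. In both cases $w=II'I$ is FC. Deleting a nonempty set $D$ from $I'$ leaves $\delta^{|D|}b_I$, and so
$$b_I\tilde t_{I'}b_I=b_w+\big((-u^2)^k-1\big)b_I.$$
By (1.2), $b_w=c_w+c_I$. ∎

**Remark 4.2.** It is stated in [9, Remark 3.4] that the deletion estimate [9, Lemma 3.3] extends to a type denoted there by $\widetilde E_7$. That estimate implies that the IC basis is monomial, so it cannot hold for the eight-node graph of Lemma 3.3.

## 5. The projection property

We first settle the question of [9, Remark 2.4 (2)], whether $\tilde t_{sw}\in\mathcal L$ when $w\in W_c$ and $sw\notin W_c$.

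**Proposition 5.1.** *Let $X$ be a simply laced star with centre $0$ and set of leaves $K=I\cup\{s,t\}$, where $|K|=n+2$ and $|I|=n\ge3$. Let $w=I\cdot0\cdot st\cdot0\cdot I$. Then $w\in W_c$, $sw\notin W_c$, and $\psi_K(\tilde t_{sw})$ has degree $n-3$.*

*Proof.* The first two claims follow from the FC criterion. Two applications of (2.1) give $b_s\tilde t_w=u^2\,b_s\,\tilde t_Ib_0\tilde t_I\,b_t$. Expand both factors $\tilde t_I$ by (1.1), retaining subsets $I'$ and $I''$. If these are disjoint, we get a monomial containing $0$ with no repeated letter, on which $\psi_K$ vanishes. Otherwise $b_{I'}b_0b_{I''}=\delta^{|I'\cap I''|-1}b_{I'\cup I''}$. Hence
$$\psi_K(b_s\tilde t_w)=u^2\delta^{-1}\big((\delta-2u)^n-(-2u)^n\big),$$
which has degree $n-3$. Finally, $\tilde t_{sw}=b_s\tilde t_w-u\tilde t_w$. ∎

So Property W fails with five leaves, and $\tilde t_{sw}\notin\mathcal L$ with six. Property B asserts the existence of an invariant symmetric form on $TL$ for which the $\tilde t_w$ are almost orthonormal. It implies that $\tilde t_{sw}\in\mathcal L$ [8, Lemma 4.9], so the conjecture that it always holds is false.

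For the rest of §5, let $X=\widetilde D_4$, labelled as in Example 1.3, and let
$$w=12\cdot0\cdot34\cdot0\cdot12\cdot0\cdot34\cdot0\cdot12.$$
Define a representation $\rho$ of $TL$, and hence of $\mathcal H$, by
$$b_1,b_2,b_3,b_4\mapsto\mathbf e=\begin{pmatrix}\delta&1\\0&0\end{pmatrix},\qquad b_0\mapsto\mathbf f=\begin{pmatrix}0&0\\1&\delta\end{pmatrix}.$$
The degree of a matrix means the largest degree of an entry.

**Lemma 5.2.** *The matrix $\rho(c_w)$ has degree at most $3$.*

*Proof.* Put $\sigma=\mathbf e-u$ and $\tau=\mathbf f-u$. Direct multiplication shows that $(\sigma^2\tau)^2=1$, and that $\sigma^{\pm1}$, $\tau$, $\sigma\tau$, $\tau\sigma$ and $\sigma\tau\sigma$ all have degree at most $1$.

An FC word has the form $y=N_0\,0\,N_1\cdots0\,N_r$. Here the $N_i$ are sets of leaves, consecutive sets are disjoint, and $n_i=|N_i|\ge2$ for $0<i<r$. We have $\rho(\tilde t_y)=\sigma^{n_0}\tau\cdots\tau\sigma^{n_r}$, and we claim that this has degree at most $4$.

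- If $r\le1$, the exponents add up to at most $4$.
- If $r\ge2$ and every inner $n_i$ is $2$, then $n_0,n_r\le2$. The product is $\sigma^{n_0+n_r-2}$ or $\sigma^{n_0}\tau\sigma^{n_r}$.
- Otherwise $r=2$ and $n_0,n_2\le1$. The product is $(\sigma^{n_0}\tau\sigma)\sigma^{n_1-2}(\sigma\tau\sigma^{n_2})$, with $n_1\le4$.

The claim follows in each case. Since $\rho(\tilde t_w)=\sigma^2$ and $c_w\in\tilde t_w+u\mathcal L$, so does the lemma. ∎

**Lemma 5.3.** *We have $\rho(C'_w)\equiv(\delta^3+\delta)\mathbf e\pmod2$.*

*Proof.* Let $\Gamma$ be the group of graph automorphisms generated by the transpositions $(1\,2)$ and $(3\,4)$. Its fixed group $W^\Gamma$ is of type $\widetilde C_2$, with generators $a=s_1s_2$, $z=s_0$ and $b=s_3s_4$. Thus $w=azbzazbza$.

Let $\mathcal H'$ be the Hecke algebra of $W^\Gamma$ with weights $2,1,2$ and standard basis $H_y$. Put $C_a=H_a+u^2$, $C_z=H_z+u$ and $C_b=H_b+u^2$.

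We use Bonnafé's Brauer homomorphism [2, Proposition 2.4]. Modulo $2$, the map sending $\widetilde T_y$ to $H_y$ for $y\in W^\Gamma$, and every other orbit sum to zero, is an algebra homomorphism from $\mathcal H^\Gamma$ onto $\mathcal H'$. It commutes with the bar involutions, and so sends $C'_w$ to the Kazhdan–Lusztig element $C_w$ of $\mathcal H'$. Since $\rho$ is $\Gamma$-invariant, its restriction to $\mathcal H^\Gamma$ factors through this map modulo $2$, with
$$C_a,C_b\mapsto\delta\mathbf e,\qquad C_z\mapsto\mathbf f.$$

It remains to compute $C_w$. For $y$ minimal in the relevant double coset, put $\{y\}=C_bH_yC_a$. Put $[y]=C_aH_yC_a$ if $ay\neq ya$. If $ay=ya$, put $[y]=H_yC_a$, so that $C_aH_yC_a=(u^2+u^{-2})[y]$. Each of these elements is a standard basis element plus a $u\mathbb Z[u]$-combination of others.

Using $C_aH_a=u^{-2}C_a$, $C_bH_b=u^{-2}C_b$ and $C_zH_z=u^{-1}C_z$, we obtain the following bar-invariant elements, where $e$ is the identity:
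$$\begin{aligned}
Z_1&=C_aC_zC_a-\delta C_a=[z]+(u^3-u)[e],\\
Z_2&=C_aC_zC_bC_zC_a-C_a-C_aC_b\\
&=[zbz]+u[zb]+u[bz]+(u+u^3)[z]+u^4[b]+(u^4+u^6)[e],\\
Z_3&=C_bC_zZ_2-C_bC_zC_a-C_bZ_1\\
&=\{zazbz\}+u\big(\{azbz\}+\{zazb\}+\{zabz\}\big)+(u+u^3)\big(\{zbz\}+\{zaz\}\big)\\
&\quad+u^2\{azb\}+(u^2+u^4)\big(\{zb\}+\{az\}\big)+(u^2+2u^4+u^6)\{z\}\\
&\quad+(u+u^3+2u^5+u^7)\{e\}.
\end{aligned}$$
Also $C_zZ_1=\sum_{y\in\langle a,z\rangle}u^{6-\ell(y)}H_y$, where $\ell$ is the length in $W$.

Multiply $Z_3$ on the left by $C_aC_z$, and discard $u\mathbb Z[u]$-combinations of the $H_y$. Only five terms of $Z_3$ contribute:

| Term of $Z_3$ | Contribution |
|---|---|
| $\{zazbz\}$ | $[zbzazbz]+[zbz]$ |
| $\{zazb\}$ | $[bzazb]+[zazb]$ |
| $\{zaz\}$ | $[bzaz]+[zaz]$ |
| $\{azbz\}$ and $\{zbz\}$ | $[bzbz]$ each |

together with the term $\{e\}$, which contributes $[b]$. The two copies of $[bzbz]$ cancel modulo $2$. By the uniqueness of $C_w$,
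$$C_w\equiv C_aC_zZ_3+Z_2+C_aC_b+(C_b+1)C_zZ_1(C_b+1)\pmod2.$$
Modulo $2$, $\rho$ sends $Z_1$ to $0$, $Z_2$ to $\delta\mathbf e$, $Z_3$ to $0$, and $C_aC_b$ to $\delta^3\mathbf e$. This gives the result. ∎

**Theorem 5.4.** *The projection property fails for every Coxeter graph containing $\widetilde D_4$. Specifically, $\theta(C'_w)\ne c_w$ for the element $w\in W_c$ above.*

*Proof.* By Lemma 5.3, $\rho(C'_w)$ has degree at least $4$. By Lemma 5.2, $\rho(c_w)$ has degree at most $3$. Both $C'_w$ and $c_w$ are unchanged on passing to a larger graph. ∎

**Remark 5.5.**

(1) Theorem 3.6 leaves open the classification of the positive simply laced graphs that contain a triangle but no $D_4$. Both behaviours occur: complete graphs are positive, while the graph of Lemma 3.2 (b) is not. The classification of positive graphs that are neither simply laced nor affine is also open.

(2) Theorem 5.4 shows that the projection property is not universal, but does not identify all graphs that have it. Among the affine types, we have not decided it for $\widetilde B_n$, for $\widetilde D_n$ with $n\ge5$, or for $\widetilde E_7$.
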